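\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\title{The random Ramsey theorem for graphs of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $r$-Ramsey for $H$ if every $r$-coloring of its edges contains a monochromatic copy of $H$. R\"odl and Ruci\'nski proved that for a fixed graph $H$, the random graph $G(n,p)$ is $r$-Ramsey for $H$ once $p \ge Cn^{-1/m_2(H)}$, where $m_2(H)$ is the $2$-density. For bounded degree graphs $H$ that grow with $n$, the best known general bound is larger by a factor of $(\log n)^2$. We remove this factor for all $H$ with at most $n^{1-1/(2m_2(H))}$ vertices, with a constant $C$ that depends only on $r$ and the maximum degree. More generally, $H$ may have linearly many vertices, as long as each of its components obeys this bound. We also extend the sparse Erd\H{o}s--Stone theorem of Conlon, Gowers and Schacht to the same graphs, at the optimal density. The case of larger components remains open.
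\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ and $H$ be graphs. We write $G \to (H)_r$ if every coloring of the edges of $G$ with $r$ colors contains a monochromatic copy of $H$. For the binomial random graph $G(n,p)$, this property is governed by the following parameter.

\begin{definition}[$2$-density]
The \emph{$2$-density} of a graph $H$ is
$$
m_2(H) = \max\left\{ \frac{e(F)-1}{v(F)-2} : F \subset H,\ v(F) \ge 3 \right\}.
$$
If $H$ has fewer than three vertices, we set $m_2(H)=0$.
\end{definition}

R\"odl and Ruci\'nski \cite{RR} found the threshold for every fixed $H$.

\begin{theorem}[Random Ramsey theorem \cite{RR}]
\label{thm:RR}
Let $r \ge 2$ and let $H$ be a fixed graph which contains a cycle. There are $b,C>0$, depending on $H$ and $r$, such that as $n \to \infty$,
$$
\Pr[G(n,p) \to (H)_r] \to
\begin{cases}
1 & \text{if } p \ge Cn^{-1/m_2(H)},\\
0 & \text{if } p \le bn^{-1/m_2(H)}.
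\end{cases}
$$
\end{theorem}

The constant $C$ given by the usual proofs grows with the size of $H$. For complete host graphs, on the other hand, only the maximum degree matters: Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} showed that $K_n$ is Ramsey for every bounded degree graph on $cn$ vertices. This leads to the following problem.

\begin{problem}
\label{prob:main}
Let $\Delta,r \ge 2$. Are there $C,c>0$, depending only on $\Delta$ and $r$, such that $G(n,p) \to (H)_r$ with high probability whenever $H$ has maximum degree at most $\Delta$, $m_2(H) \ge 1$, $v(H) \le cn$, and $p \ge Cn^{-1/m_2(H)}$?
\end{problem}

Until recently, even the exponent was not known in general. The sparse regularity method applies to graphs of linear size \cite{KRSS,CNT}, but it reaches the exponent $1/m_2(H)$ only for special classes. The method of hypergraph containers \cite{BMS,ST} gives a short proof of the first statement in Theorem~\ref{thm:RR} \cite{NS}, but even its efficient versions \cite{BS,CS} lose a power of $e(H)$. Campos and Cheng \cite{CC} have now proved a container lemma with only logarithmic losses. As reported in \cite[Section 1.1]{CC}, Campos, Dahia, Marciano and Mota used it to show that for every $H$ as in Problem~\ref{prob:main}, with high probability
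$$
G(n,p) \to (H)_2 \qquad \text{if } p \ge Cn^{-1/m_2(H)}(\log n)^2 .
$$

We remove the logarithmic factor when the components of $H$ are not too large. Let $\HH(\Delta,m,h,t)$ be the family of graphs with maximum degree at most $\Delta$, $2$-density at most $m$, and at most $t$ vertices, in which every component has at most $h$ vertices. Throughout the paper, $n$ and $h$ are positive integers, $m \ge 1$ is real, and no constant depends on any of the three.

\begin{theorem}[Main theorem, Ramsey]
\label{thm:ramsey}
For all $\Delta,r \ge 2$ there are $C,c>0$ such that the following holds. If
\begin{equation}
\label{eq:p}
C \cdot \max\left\{ n^{-1/m},\ (h/n)^2 \right\} \le p \le 1,
\end{equation}
then with probability at least $1-\exp(-cpn^2)$, every $r$-coloring of $G(n,p)$ has a color class which contains a copy of every graph in $\HH(\Delta,m,h,cn)$.
\end{theorem}

The first term in \eqref{eq:p} dominates when $h \le n^{1-1/(2m)}$. So Problem~\ref{prob:main} has a positive answer for every $H$ whose components have at most $n^{1-1/(2m_2(H))}$ vertices. This bound is always at least $\sqrt n$, and its exponent tends to $1$ as the $2$-density grows. We do not settle Problem~\ref{prob:main} for larger components; Section~\ref{sec:larger} explains where the argument stops.

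\subsection{Containers for large graphs}

We identify a graph on $[n]$ with its set of edges, and write $N=\binom n2$. Theorem~\ref{thm:ramsey} is a consequence of a deterministic statement: every $H$-free graph lies inside a graph with few cliques, which is determined by a small ``fingerprint''. The new feature is that the constant in the size of the fingerprint does not depend on the size of $H$.

\begin{theorem}[Main theorem, containers]
\label{thm:containers}
For all $\Delta,k \ge 2$ and $0<\gamma<1$ there is $K \ge 2$ such that the following holds. Let $H$ be a graph with at least one edge, at most $h$ vertices, maximum degree at most $\Delta$, chromatic number at most $k$, and $m_2(H) \le m$. Suppose that
\begin{equation}
\label{eq:q}
K \cdot \max\left\{ n^{-1/m},\ (h/n)^2 \right\} \le q \le 1/2 .
\end{equation}
Then one can assign to each $H$-free graph $S$ on $[n]$ a graph $\Gamma(S)$ on $[n]$ so that:
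\begin{enumerate}[(i)]
\item every $H$-free graph $I$ on $[n]$ has a subgraph $S$ with $|S| \le Kqn^2$ and $I \subset \Gamma(S)$;
\item every $\Gamma(S)$ has fewer than $\gamma n^k$ copies of $K_k$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

Given $S$, sample $W$ from $G(n,q)$ conditioned on $S \cup W$ being $H$-free. Say that a pair is \emph{blocked} if adding it to $S \cup W$ creates a copy of $H$. The container $\Gamma(S)$ consists of the pairs which are rarely blocked. This is a variant of the containers of Campos and Samotij \cite{CS}, and property (i) is easy to check. The work is in property (ii).

A \emph{fragment} is a minimal subgraph $F$ of $\Gamma(S)$ such that $S \cup W \cup F$ contains $H$. Every copy of $H$ in $\Gamma(S)$ contains a fragment. We show that if $\Gamma(S)$ had many cliques, then there would be too few fragments for this to be possible.

To count fragments, we describe a pair $(W,F)$ by the union $W \cup F$, together with the position of $F$ inside a copy of $H$ that this union determines. This encoding goes back to Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. It was developed by Frankston, Kahn, Narayanan and Park \cite{FKNP}, and minimal fragments were introduced by Park and Pham \cite{PP}. We use the form in \cite[Lemma 3.3]{CC}, where one edge of $F$ is left out so that the union remains $H$-free. That lemma loses a factor of $e(H)$ for each further edge of $F$.

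Our contribution is to give each fragment a weight which depends on its shape, and to use this weight both in the encoding and in the embedding of $H$. A connected fragment can be traced out from the omitted edge, at a constant cost per edge. Each further component costs a factor of $O(h)$ to locate during the encoding, and another factor of $h$ during the embedding. However, the definition of the $2$-density gives a gain of $qn^2$ for each such component. Hence disconnected fragments change the total by only a constant factor when $h^2 \le qn^2$. Counting overlaps by their components is familiar from the work of Riordan \cite{Riordan} and of Kahn, Narayanan and Park \cite{KNP} on spanning subgraphs.

The resulting bound still allows a typical copy of $H$ to contain many fragments, so a union bound does not produce a copy which contains none. We find one using the counting method of Rosenfeld \cite{Rosenfeld} and of Wanless and Wood \cite{WW}.

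\paragraph{Paper organization.}
Theorem~\ref{thm:containers} is proved in Section~\ref{sec:proof}. Section~\ref{sec:lower} shows to what extent the density $n^{-1/m_2(H)}$ is necessary. In Section~\ref{sec:applications} we deduce Theorem~\ref{thm:ramsey}, a lower tail bound, and a sparse Erd\H{o}s--Stone theorem. Section~\ref{sec:larger} discusses the remaining case of Problem~\ref{prob:main}.

\section{Proof of Theorem~\ref{thm:containers}}
\label{sec:proof}

In this section $H$ is a graph as in Theorem~\ref{thm:containers}. For a nonempty set of edges $F$, we write $v(F)$ for the number of vertices that it covers and $\kappa(F)$ for its number of components. We use the assumption on the $2$-density only through the inequality
\begin{equation}
\label{eq:density}
|F|-1 \le m\,(v(F)-2),
\end{equation}
which holds for every nonempty set $F$ of edges in a copy of $H$. (For a single edge, both sides are zero.)

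\begin{definition}[Weight]
Let $L \ge 1$. The \emph{weight} of a nonempty set of edges $F$ on $[n]$ is
$$
w_L(F) = L^{|F|} \, h^{\kappa(F)-1} \, n^{-v(F)} .
$$
For a family $\F$ of such sets, let $w_L(\F)=\sum_{F \in \F} w_L(F)$.
\end{definition}

Up to a constant factor per edge, $w_L(F)$ bounds the probability that a random embedding of $H$ into $K_n$ contains $F$ and sends a prescribed vertex of $H$ to a vertex of $F$.

\subsection{A fingerprint step}

Fix $0<q \le 1/2$ and $0<\alpha<1$. For a graph $S$ on $[n]$, let
$$
P(S) = \Pr[S \cup G(n,q) \text{ is $H$-free}].
$$
If $S$ is $H$-free then $P(S) \ge (1-q)^N \ge \exp(-qn^2)$. In this case we define
\begin{equation}
\label{eq:container}
\Gamma(S) = \left\{ u \in K_n : P(S \cup \{u\}) \ge e^{-\alpha} P(S) \right\}.
\end{equation}

\begin{lemma}
\label{lemma:fingerprint}
Every $H$-free graph $I$ on $[n]$ has a subgraph $S$ with $|S| \le qn^2/\alpha$ and $I \subset \Gamma(S)$.
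\end{lemma}

\begin{proof}
Choose $S \subset I$ which minimizes $e^{\alpha|S|}P(S)$. Comparing $S$ with the empty graph gives
$$
\exp(\alpha|S|-qn^2) \le e^{\alpha|S|}P(S) \le P(\emptyset) \le 1,
$$
so $|S| \le qn^2/\alpha$. For $u \in I \setminus S$, comparing $S$ with $S \cup \{u\}$ gives $u \in \Gamma(S)$. The inclusion $S \subset \Gamma(S)$ is immediate from \eqref{eq:container}.
\end{proof}

\subsection{An encoding step}

Fix an $H$-free graph $S$. Call a graph $W$ on $[n]$ \emph{admissible} if $S \cup W$ is $H$-free, and let
$$
\nu(W) = \frac{q^{|W|}(1-q)^{N-|W|}}{P(S)}
$$
for admissible $W$. Thus $\nu$ is the distribution of $G(n,q)$ conditioned on being admissible. An admissible graph $W$ \emph{blocks} a pair $u$ if $W \cup \{u\}$ is not admissible. By \eqref{eq:container}, every $u \in \Gamma(S)$ satisfies
\begin{equation}
\label{eq:blocked}
\Pr_{W \sim \nu}[W \text{ blocks } u] = 1-\frac{P(S \cup \{u\})}{P(S)} \le 1-e^{-\alpha} \le \alpha .
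\end{equation}

\begin{definition}[Fragment]
Let $W$ be admissible. A \emph{fragment} for $W$ is an inclusion-minimal set $F \subset \Gamma(S)$ such that $W \cup F$ is not admissible. We write $\F(W)$ for the family of all fragments for $W$.
\end{definition}

A fragment for $W$ is nonempty, and by minimality it is disjoint from $S \cup W$. The next lemma is the main step of the proof.

\begin{lemma}
\label{lemma:encoding}
Let $L \ge 1$, and suppose that \eqref{eq:q} holds with $K \ge 8\Delta^2 L$. Then
$$
\E_{W \sim \nu}\left[ w_L(\F(W)) \right] \le 2\alpha L .
$$
\end{lemma}

We first estimate a sum over the subgraphs of a single copy of $H$.

\begin{claim}
\label{claim:subgraphs}
Under the assumptions of Lemma~\ref{lemma:encoding}, let $A$ be the edge set of a copy of $H$, and let $u \in A$. Then
$$
\sum_{F:\ u \in F \subset A} q^{1-|F|} \, w_L(F) \le \frac{4L}{n^2}.
$$
\end{claim}

\begin{proof}
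For a nonempty connected $B \subset A$, let $g(B) = L^{|B|} q^{1-|B|} n^{-v(B)}$. By \eqref{eq:density} and \eqref{eq:q},
$$
n^{2-v(B)} \le n^{-(|B|-1)/m} \le (q/K)^{|B|-1},
\qquad\text{and so}\qquad
g(B) \le \frac{L}{n^2}\left(\frac LK\right)^{|B|-1}.
$$
Suppose that $B$ has $f$ edges and contains a given edge $a$. Then $B$ is connected in the line graph of $A$, and by traversing a spanning tree we see that $B$ is the set visited by a walk of length $2(f-1)$ from $a$. The line graph has maximum degree less than $2\Delta$, so there are at most $(4\Delta^2)^{f-1}$ choices for $B$. Therefore, for every $a \in A$,
\begin{equation}
\label{eq:connected}
\sum_{B \ni a} g(B) \le \frac{L}{n^2} \sum_{f \ge 1} \left(\frac{4\Delta^2 L}{K}\right)^{f-1} \le \frac{2L}{n^2}.
\end{equation}
As $|A| \le \Delta h/2$, the sum of $g(B)$ over all nonempty connected $B \subset A$ is at most $\Delta L h/n^2$.

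Now let $F \subset A$ have components $B_1,\ldots,B_\kappa$, where $u \in B_1$. Then
$$
q^{1-|F|}\, w_L(F) = g(B_1) \prod_{i=2}^{\kappa} \frac{h}{q}\, g(B_i).
$$
We sum over $B_1$ using \eqref{eq:connected}, and let $\{B_2,\ldots,B_\kappa\}$ range over all families of nonempty connected subsets of $A$. This gives
\begin{equation}
\label{eq:components}
\sum_{F:\ u \in F \subset A} q^{1-|F|} \, w_L(F)
\le \frac{2L}{n^2} \prod_{B} \left(1+\frac hq\, g(B)\right)
\le \frac{2L}{n^2} \exp\left( \frac{\Delta L h^2}{qn^2} \right).
\end{equation}
By \eqref{eq:q}, the exponential is at most $\exp(\Delta L/K) \le 2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:encoding}]
Whenever an admissible graph $Z$ blocks a pair $u$, fix the edge set $A(Z,u)$ of some copy of $H$ in $S \cup Z \cup \{u\}$. Note that $u \in A(Z,u)$. Let $W$ be admissible and let $F \in \F(W)$. We record $(W,F)$ as a triple $(u,Z,F)$, in the following way.
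\begin{enumerate}
\item Let $u$ be the first edge of $F$ in a fixed ordering of $K_n$. Then $u \in \Gamma(S)$.
\item Let $Z = W \cup (F \setminus \{u\})$. By the minimality of $F$, the graph $Z$ is admissible and blocks $u$.
\item The set $F$ is contained in $A=A(Z,u)$. Indeed, $A \subset S \cup W \cup F$, so $W \cup (F \cap A)$ is not admissible, and minimality gives $F \cap A=F$.
\end{enumerate}
Since $W=Z \setminus F$, different pairs give different triples. Moreover,
$$
\nu(W) = \left(\frac{1-q}{q}\right)^{|F|-1} \nu(Z) \le q^{1-|F|}\,\nu(Z).
$$
Hence, by Claim~\ref{claim:subgraphs} and \eqref{eq:blocked},
\begin{align*}
\sum_W \nu(W) \sum_{F \in \F(W)} w_L(F)
&\le \sum_{u \in \Gamma(S)} \ \sum_{Z \text{ blocks } u} \nu(Z) \sum_{F:\ u \in F \subset A(Z,u)} q^{1-|F|}\, w_L(F) \\
&\le N \cdot \alpha \cdot \frac{4L}{n^2} \le 2\alpha L. \qedhere
\end{align*}
\end{proof}

\subsection{An embedding step}

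We next show that in a graph with many cliques, a family of small weight can be avoided by some copy of $H$.

\begin{lemma}
\label{lemma:embedding}
For all $\Delta,k \ge 2$ and $0<\gamma<1$ there are $L \ge 1$, $c_0>0$ and $n_0$ such that the following holds for $n \ge n_0$ and $h \le c_0 n$. Let $H$ have at most $h$ vertices, maximum degree at most $\Delta$, and chromatic number at most $k$. Let $\Gamma$ be a graph on $[n]$ with at least $\gamma n^k$ copies of $K_k$, and let $\F$ be a family of nonempty sets of edges with $w_L(\F) \le 1/4$. Then some copy of $H$ in $\Gamma$ contains no member of $\F$.
\end{lemma}

\begin{proof}
Set
$$
d=\frac{\gamma}{10}, \qquad \beta=\frac12\left(\frac d2\right)^{\Delta}, \qquad \eps = \frac{\beta^{\Delta}}{4\Delta^2 2^{\Delta}} .
$$
Apply Szemer\'edi's regularity lemma \cite{Szemeredi} to $\Gamma$, with parameter $\eps$ and at least $1/d$ parts. Delete the edges which meet the exceptional set, lie inside a part, or lie in a pair which is irregular or has density below $d$. This deletes at most $(2\eps+d)n^2<\gamma n^2$ edges, each of which is in at most $n^{k-2}$ copies of $K_k$. So some copy survives. It follows that for $n \ge n_0$ there are disjoint sets $V_1,\ldots,V_k$, of a common size $\ell \ge \eta n$, such that every pair $(V_i,V_j)$ is $\eps$-regular with density at least $d$. Here $0<\eta<1$ and $n_0$ depend only on $\Delta,k,\gamma$. We take
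$$
L = \left(\frac{2\Delta}{\beta\eta}\right)^2, \qquad c_0=\frac{\beta\eta}{2}.
$$

Fix a proper $k$-coloring of $H$, and let $V(x)=V_i$ if the vertex $x$ has color $i$. All maps $\varphi$ below are required to send each vertex $x$ in their domain into $V(x)$.

Let $z \in V(H)$, and let $Y$ be a nonempty set of neighbors of $z$. A map $\varphi$ on $Y$ is \emph{poor for $z$} if the vertices of $\varphi(Y)$ have fewer than $(d/2)^{|Y|}\ell$ common neighbors in $V(z)$. There are at most $\Delta\eps\ell^{|Y|}$ such maps. To see this, choose the images one at a time. For a poor map, there is a first step at which the common neighborhood in $V(z)$ shrinks to less than a $d/2$ fraction of its previous size. Before that step it has at least $(d/2)^{\Delta}\ell \ge \eps\ell$ vertices. Since $d-\eps \ge d/2$, regularity leaves at most $\eps\ell$ choices for the image at that step.

A map $\varphi$ on a set $U \subset V(H)$ is \emph{valid} if:
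\begin{enumerate}[(a)]
\item $\varphi$ is an embedding of $H[U]$ into $\Gamma$;
\item for every $z \in V(H)$ and every nonempty $Y \subset N_H(z) \cap U$, the restriction $\varphi|_Y$ is not poor for $z$;
\item the image of $H[U]$ under $\varphi$ contains no member of $\F$.
\end{enumerate}
Restrictions of valid maps are valid. Let $T(U)$ be the number of valid maps on $U$, so that $T(\emptyset)=1$. We prove by induction on $|U|$ that
\begin{equation}
\label{eq:growth}
T(U) \ge \beta\ell \cdot T(U \setminus \{x\}) \qquad \text{for all } x \in U.
\end{equation}
This gives $T(V(H))>0$, which proves the lemma.

Fix $x \in U$ and write $M=\beta\ell \cdot T(U \setminus \{x\})$. Applying the induction hypothesis repeatedly to subsets of $U \setminus \{x\}$, we have
\begin{equation}
\label{eq:removal}
T(U \setminus J) \le (\beta\ell)^{-|J|} M \qquad \text{whenever } x \in J \subset U.
\end{equation}
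By (b), each valid map on $U \setminus \{x\}$ has at least $(d/2)^{\Delta}\ell-h \ge 3\beta\ell/2$ extensions to $U$ which satisfy (a). This gives at least $3M/2$ maps on $U$. We show that at most $M/4$ of them violate (b), and at most $M/4$ violate (c).

Suppose that such a map $\varphi$ violates (b) for some $z$ and $Y$. Then $x \in Y$, so there are at most $\Delta 2^{\Delta}$ choices for $(z,Y)$. The map $\varphi$ is determined by a poor map on $Y$ and a valid map on $U \setminus Y$. By \eqref{eq:removal}, for each $(z,Y)$ this leaves at most
$$
\Delta\eps\ell^{|Y|} \cdot (\beta\ell)^{-|Y|} M \le \Delta\eps\beta^{-\Delta} M
$$
possibilities. By the choice of $\eps$, the total is at most $M/4$.

Suppose instead that the image of $H[U]$ contains some $F \in \F$. Then $\varphi(x)$ is a vertex of $F$. So the restriction $\psi$ of $\varphi^{-1}$ to the vertices of $F$ is an embedding of $F$ into $H[U]$, whose image $J$ contains $x$. Given $F$, there are at most $v(F)\, h^{\kappa(F)-1} \Delta^{v(F)}$ choices for $\psi$: we choose the vertex which is sent to $x$, then the image of one vertex in each of the other components, and then extend along spanning trees. Given $F$ and $\psi$, the map $\varphi$ is determined by a valid map on $U \setminus J$. Using \eqref{eq:removal} and the inequalities $v(F) \le 2^{v(F)}$ and $v(F) \le 2|F|$, we see that the number of such $\varphi$ is at most
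$$
\sum_{F \in \F} v(F)\, h^{\kappa(F)-1} \left(\frac{\Delta}{\beta\ell}\right)^{v(F)} M
\le \sum_{F \in \F} h^{\kappa(F)-1} \left(\frac{2\Delta}{\beta\eta n}\right)^{v(F)} M
\le w_L(\F)\, M \le \frac M4 .
$$
Thus $T(U) \ge 3M/2-M/4-M/4=M$, which is \eqref{eq:growth}.
\end{proof}

\subsection{Combining the steps}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Let $L,c_0,n_0$ be given by Lemma~\ref{lemma:embedding}, and set
$$
\alpha=\frac{1}{8L}, \qquad K=\max\left\{8\Delta^2L,\ n_0,\ c_0^{-2}\right\}.
$$
Define $\Gamma(S)$ by \eqref{eq:container}. Since $1/\alpha \le K$, property (i) follows from Lemma~\ref{lemma:fingerprint}.

Suppose that (ii) fails for some $S$. By Lemma~\ref{lemma:encoding}, there is an admissible $W$ with $w_L(\F(W)) \le 2\alpha L=1/4$. By \eqref{eq:q}, we have $n \ge n^{1/m} \ge K \ge n_0$ and $h \le n/\sqrt K \le c_0 n$. So Lemma~\ref{lemma:embedding} gives a copy of $H$ whose edge set $A \subset \Gamma(S)$ contains no fragment for $W$. But $W \cup A$ is not admissible, and a minimal subset of $A$ with this property is a fragment. This is a contradiction.
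\end{proof}

\section{Lower Bounds on the Density}
\label{sec:lower}

The term $n^{-1/m}$ in our results is explained by the usual first moment computation, which is uniform in $H$.

\begin{lemma}
\label{lemma:lower}
Let $m_2(H) \ge 1$, and let $F \subset H$ attain the maximum in the definition of $m_2(H)$. Let $0<b \le 1/e$ and $0<p \le bn^{-1/m_2(H)}$.
\begin{enumerate}[(i)]
\item With probability at least $1-\sqrt b$, the graph $G(n,p)$ can be made $H$-free by deleting at most $\sqrt b \, pn^2$ edges.
\item If $e(F) \ge 1+3\ln n$, then $G(n,p)$ is $H$-free with probability at least $1-1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of copies of $F$ is at most
$$
n^{v(F)}p^{e(F)} = pn^2 \left(pn^{1/m_2(H)}\right)^{e(F)-1} \le b^{e(F)-1} pn^2 ,
$$
and $e(F) \ge 2$. Both statements follow from Markov's inequality; for (i) we delete one edge from each copy of $F$.
\end{proof}

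Part (i) shows that the term $n^{-1/m}$ in Theorem~\ref{thm:turan} below is necessary, up to a constant factor, for every $H$ with $m_2(H)=m$. The same term is necessary in Theorem~\ref{thm:ramsey} when $F$ has at least $1+3\ln n$ edges, by part (ii), and when $F$ has bounded size and contains a cycle, by Theorem~\ref{thm:RR}. We do not prove a lower bound for the Ramsey property when the size of $F$ lies between these two ranges.

\section{Applications to Random Graphs}
\label{sec:applications}

We pass from containers to random graphs by the standard union bound over fingerprints, as in \cite{BMS,NS,ST}. The following lemma contains the computation.

\begin{lemma}
\label{lemma:transfer}
For all $\Delta,k \ge 2$, $r \ge 1$ and $0<\gamma<1$ there is $C$ such that the following holds with $c=\gamma^2/2$. If $p$ satisfies \eqref{eq:p}, then with probability at least $1-\exp(-cpn^2)$ the graph $G=G(n,p)$ has the following property.

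Let $I_1,\ldots,I_r \subset G$, and suppose that each $I_i$ fails to contain some $k$-colorable graph in $\HH(\Delta,m,h,cn)$. Then there are graphs $\Gamma_i \supset I_i$ on $[n]$, each with fewer than $2\gamma n^k$ copies of $K_k$, such that $D=K_n \setminus (\Gamma_1 \cup \cdots \cup \Gamma_r)$ satisfies
\begin{equation}
\label{eq:uncovered}
|G \cap D| \ge p|D|-\gamma pn^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:containers}. Choose $0<\tau<1$ with $\tau\ln(1/\tau)+2^r\tau \le \gamma^2/4$, and set
$$
q=\frac{\tau p}{rK}, \qquad C=\max\left\{\frac{rK^2}{\tau},\ \frac{8r}{\gamma^2}\right\}.
$$
Then \eqref{eq:q} holds. For each graph $H$ to which Theorem~\ref{thm:containers} applies, fix the corresponding assignment and denote it by $\Gamma_H$.

Consider $I_1,\ldots,I_r$ as in the statement. For each $i$, take a graph which $I_i$ fails to contain, and greedily embed its components into $I_i$ on disjoint vertex sets. When the process gets stuck, we have a set $U_i$ of at most $cn$ used vertices, and a component $H_i$ with no copy in $I_i$ that avoids $U_i$. Since $|U_i|<n$, the graph $H_i$ has an edge. Deleting from $I_i$ the edges which meet $U_i$ therefore leaves an $H_i$-free graph. Let $S_i$ be its fingerprint from Theorem~\ref{thm:containers}(i), and let
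$$
\Gamma_i = \Gamma_{H_i}(S_i) \cup \{\text{all pairs which meet } U_i\}.
$$
Then $S_i \subset I_i \subset \Gamma_i$, and $\Gamma_i$ has fewer than $\gamma n^k+cn^k \le 2\gamma n^k$ copies of $K_k$. The graph $S=S_1 \cup \cdots \cup S_r$ is contained in $G$, is disjoint from $D$, and has at most $t=\tau pn^2$ edges.

The set $D$ is determined by the data $(H_i,U_i,S_i)_{i \le r}$. Fix any such data with $|S| \le t$ and $S \cap D=\emptyset$. By independence and the Chernoff bound, the probability that $S \subset G$ and \eqref{eq:uncovered} fails is at most $p^{|S|}\exp(-\gamma^2pn^2)$. The sum of $p^{|S|}$ over all choices of $S_1,\ldots,S_r$ is at most
$$
\sum_{s \le t} \binom Ns (2^rp)^s \le \tau^{-t}\,(1+2^r\tau p)^N \le \exp\left( \left(\tau\ln(1/\tau)+2^r\tau\right) pn^2 \right) \le \exp\left(\gamma^2pn^2/4\right).
$$
By \eqref{eq:p}, both $n$ and $h^2$ are at most $pn^2/C$. So the number of choices for the sets $U_i$ and the graphs $H_i$ is at most $2^{r(n+h^2)} \le \exp(\gamma^2pn^2/4)$. The total failure probability is at most $\exp(-\gamma^2pn^2/2)$.
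\end{proof}

Note that \eqref{eq:p} implies $n \ge C$. Hence, by increasing $C$, we may assume below that $n$ is large.

\paragraph{The Ramsey property.}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $k=\Delta+1$, so that every graph of maximum degree at most $\Delta$ is $k$-colorable. Let $R$ be such that $K_R \to (K_k)_r$, and apply Lemma~\ref{lemma:transfer} with $\gamma=R^{-R}/(2r+2)$. We may assume that $n \ge R$.

Suppose that $G$ has the property in the lemma, and that it has an $r$-coloring in which each color class $I_i$ misses some graph in $\HH(\Delta,m,h,cn)$. The graphs $\Gamma_i$ cover $G$, so \eqref{eq:uncovered} gives $|D| \le \gamma n^2$. By the choice of $R$, every set of $R$ vertices contains either a pair from $D$ or a copy of $K_k$ from some $\Gamma_i$. Therefore
$$
\left(\frac nR\right)^R \le \binom nR \le \gamma n^2 \cdot n^{R-2} + 2r\gamma n^k \cdot n^{R-k} = (2r+1)\gamma n^R,
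$$
which contradicts the choice of $\gamma$.
\end{proof}

\paragraph{The probability of being $H$-free.}
For a fixed graph $H$ and $p \ge n^{-1/m_2(H)}$, Janson's inequality shows that $G(n,p)$ is $H$-free with probability $\exp(-\Omega(pn^2))$. When $H$ grows, the exponent that it gives is at best of order $pn^2/e(H)^2$. Applying Theorem~\ref{thm:ramsey} to the constant coloring removes this loss.

\begin{corollary}
For every $\Delta \ge 2$ there are $C,c>0$ such that the following holds. If $p \le 1/2$ satisfies \eqref{eq:p} and $H \in \HH(\Delta,m,h,cn)$ has at least one edge, then
$$
\exp(-pn^2) \le \Pr[G(n,p) \text{ is $H$-free}] \le \exp(-cpn^2).
$$
\end{corollary}

The lower bound holds because $G(n,p)$ is empty with probability $(1-p)^N$.

\paragraph{The Erd\H{o}s--Stone theorem.}
For a fixed graph $H$, the next statement is due to Conlon and Gowers \cite{CG} and to Schacht \cite{Schacht}.

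\begin{theorem}
\label{thm:turan}
For all $\Delta,k \ge 2$ and $0<\eps<1$ there are $C,c>0$ such that the following holds. If $p$ satisfies \eqref{eq:p}, then with probability at least $1-2\exp(-cpn^2)$, every subgraph of $G(n,p)$ with at least
$$
\left(1-\frac{1}{k-1}+\eps\right) p \binom n2
$$
edges contains a copy of every $k$-colorable graph in $\HH(\Delta,m,h,cn)$.
\end{theorem}

\begin{proof}
By the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES}, there is $0<\gamma \le \eps/20$ such that, for large $n$, every graph on $[n]$ with fewer than $2\gamma n^k$ copies of $K_k$ has at most $(1-\frac1{k-1}+\frac\eps2)N$ edges. Apply Lemma~\ref{lemma:transfer} with this $\gamma$ and $r=1$. By the Chernoff bound, $|G| \le pN+\gamma pn^2$ with probability at least $1-\exp(-cpn^2)$.

Assume that both events hold, and let $I \subset G$ miss some $k$-colorable graph in $\HH(\Delta,m,h,cn)$. Let $\Gamma_1 \supset I$ and $D=K_n \setminus \Gamma_1$ be given by the lemma. Since $n^2 \le 4N$,
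$$
|I| \le |G|-|G \cap D| \le p|\Gamma_1|+2\gamma pn^2 < \left(1-\frac1{k-1}+\eps\right)pN . \qedhere
$$
\end{proof}

\section{Larger Components}
\label{sec:larger}

Lemma~\ref{lemma:fingerprint} places no restriction on the size of $H$, and Lemma~\ref{lemma:embedding} allows connected graphs of linear size. The only essential use of the assumption $h^2 \le qn^2/K$ is to bound the exponential in \eqref{eq:components}, which accounts for the disconnected fragments. Beyond this range, that estimate no longer shows that the fragments have small weight.

For an unconditioned random graph, one would first shrink the fragments by sampling $W$ in several rounds, as in \cite{KNP,PP}. Campos and Cheng \cite{CC} carry out such an iteration under the conditioning, but it costs logarithmic factors. To settle Problem~\ref{prob:main} in full, it would suffice to prove Theorem~\ref{thm:containers} with \eqref{eq:q} replaced by $Kn^{-1/m} \le q \le 1/2$ and $h \le n/K$. We leave this open.

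\end{document}
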